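\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\n}{\noindent}
\newcommand{\done}{\hfill\rule{3mm}{3mm}}
\newenvironment{proof}{\n{\bf Proof}.}{\done\medskip}

\title{A short proof that planar graphs without adjacent cycles of length at most $8$ are $3$-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Extending a theorem of Dvo\v{r}\'{a}k and Postle, Liu and Li showed that a planar graph is $3$-choosable if no two of its cycles of length at most $8$ share an edge. We give a short proof that needs no DP-coloring, precoloring extension or discharging. It rests on the fact that the graph polynomial in characteristic $3$ behaves well under contraction. The proof also shows that these graphs have Alon--Tarsi number at most $3$.
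\end{abstract}

\section{Introduction}

A graph $G$ is {\em $k$-choosable} if, whenever each vertex $v$ is given a list $L(v)$ of at least $k$ colors, $G$ has a proper coloring in which every vertex takes a color from its own list. This notion is due to Vizing~\cite{V76} and to Erd\H{o}s, Rubin and Taylor~\cite{ERT79}.

Many sufficient conditions for a planar graph to be $3$-choosable restrict its short cycles. An argument of Borodin~\cite{B96} shows that it is enough to exclude the lengths $4$ to $9$. Whether $9$ can be lowered to $8$ remained open for more than fifteen years, until Dvo\v{r}\'{a}k and Postle settled the question.

\begin{thm}[\cite{DP18}]\label{dp}
A planar graph with no cycle of length $4,5,6,7$ or $8$ is $3$-choosable.
\end{thm}

Call two cycles {\em adjacent} if they share an edge. Liu and Li showed that short cycles may be present, as long as they are not adjacent.

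\begin{thm}[\cite{LL19}]\label{main}
A planar graph in which no two cycles of length at most $8$ are adjacent is $3$-choosable.
\end{thm}

Lu, Rao, Wang and Wang~\cite{LRWW19} weakened the hypothesis further. The three proofs follow the same plan. In order to identify vertices with different lists, they pass to DP-colorings that are consistent on triangles. In order to keep the identifications from creating short cycles, they prove an extension theorem for precolored cycles of length at most $12$. They finish by discharging.

In this paper we prove Theorem~\ref{main} in a different way. Planarity is used once, to obtain an edge count from Euler's formula. The rest is an induction on sparse multigraphs, in which vertices are identified by means of the graph polynomial modulo $3$. The only outside result needed, apart from elementary facts on plane graphs, is the Combinatorial Nullstellensatz.

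The induction is modeled on the potential argument of Kostochka and Yancey~\cite{KY14} for ordinary $3$-coloring. In particular, Lemma~\ref{counter} and the reduction in Lemma~\ref{pair} have direct counterparts there. Their argument permutes colors, so it does not apply to lists, and Lemma~\ref{good} is our replacement for the steps that handle colors. A potential with a term counting disjoint cycles was used by C.-H.~Liu and Postle~\cite{LP17}. The use of the graph polynomial for list coloring is due to Alon and Tarsi~\cite{AT92}. We also rely on the well-known fact that, in characteristic $p$, the ideal generated by the $p$th powers of the variables is invariant under linear changes of coordinates; see Jafari~\cite{J26} for a recent application of this invariance to products of linear forms.

We close this section with notation. Graphs are simple. Multigraphs may have parallel edges but no loops, and two parallel edges form a cycle of length $2$. Both are finite and have at least one vertex. A $k$-vertex ($k^+$-vertex) is a vertex $v$ with degree $d(v)=k$ ($d(v)\ge k$). For a nonempty set $S\subseteq V(G)$, we write $G[S]$ for the subgraph induced by $S$. The multigraph $G/S$ is obtained by deleting the edges of $G[S]$ and merging $S$ into a single vertex. All other edges are kept, even if they become parallel, and $G[S]$ need not be connected. Finally, $\nu(G)$ is the maximum number of pairwise edge-disjoint cycles in $G$.

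\section{Lemmas}

The {\em graph polynomial} of a multigraph $G$ is
\[
P_G=\prod_{uv\in E(G)}(x_u-x_v),
\]
with one factor for each edge. It is homogeneous and is defined up to sign. We call $G$ {\em good} if some monomial with all exponents at most $2$ has a coefficient in $P_G$ that is not divisible by $3$.

\begin{thm}[Combinatorial Nullstellensatz \cite{A99}]\label{cn}
Let $P$ be a real polynomial of degree $t_1+\dots+t_n$ in which $x_1^{t_1}\cdots x_n^{t_n}$ has a nonzero coefficient. If $L_i\subseteq\mathbb{R}$ and $|L_i|>t_i$ for each $i$, then $P$ is nonzero at some point of $L_1\times\dots\times L_n$.
\end{thm}

If colors are regarded as real numbers, a point at which $P_G$ is nonzero is a proper coloring. Hence {\em every good graph is $3$-choosable}.

From here on, all polynomials have coefficients in $\mathbb{F}_3$, and $I$ denotes the ideal generated by the cubes of all variables. A polynomial lies in $I$ exactly when each of its monomials has an exponent at least $3$. Thus $G$ is good if and only if $P_G\notin I$. Since $(\sum c_ix_i)^3=\sum c_i^3x_i^3$, substituting linear forms for the variables maps $I$ into $I$.

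\begin{lemma}\label{good}
A multigraph $G$ is good in each of the following cases:
\begin{enumerate}[(a)]
\item $G[S]$ and $G/S$ are good for some nonempty $S\subseteq V(G)$;
\item $G-v$ is good for some vertex $v$ with $d(v)\le2$;
\item some $3$-vertex $v$ has distinct neighbors $a,b,w$ such that $ab\notin E(G)$ and $(G-v)/\{a,b\}$ is good.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $P_G=P_{G[S]}\,Q$, where $Q$ collects the factors of the edges outside $G[S]$. Fix $r\in S$, and use $x_r$ also as the variable of the merged vertex of $G/S$. Let $\sigma$ be the substitution $x_s\mapsto x_r+z_s$ for $s\in S\setminus\{r\}$, where the $z_s$ are new variables. It suffices to show that $\sigma(P_G)\notin I$.

The variable $x_r$ cancels from every factor of $p=\sigma(P_{G[S]})$, so $p$ is a homogeneous polynomial in the variables $z_s$ alone. Moreover $p\notin I$, because the substitution $z_s\mapsto x_s-x_r$ turns $p$ back into $P_{G[S]}$. Setting every $z_s$ to $0$ in $\sigma(Q)$ gives $\pm P_{G/S}$. Therefore the terms of $\sigma(P_G)$ of lowest degree in the $z_s$ add up to $\pm p\,P_{G/S}$. Each of $p$ and $P_{G/S}$ contains a monomial with all exponents at most $2$. They have no variable in common, so the product of these monomials has a nonzero coefficient in $p\,P_{G/S}$. Hence $\sigma(P_G)\notin I$.

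(b) The coefficient of $x_v^{d(v)}$ in $P_G$ is $\pm P_{G-v}$, which is not in $I$.

(c) Add two parallel edges $ab$ to $G-v$. A double edge is good, so the resulting multigraph is good by (a) with $S=\{a,b\}$. That is, $(x_a-x_b)^2P_{G-v}\notin I$. Put $e_1=x_a+x_b+x_w$ and $e_2=x_ax_b+x_ax_w+x_bx_w$. Over $\mathbb{F}_3$ we have
\[
(x_a-x_b)^2=x_a^2+x_ax_b+x_b^2=(x_a+x_b)e_1-e_2,
\]
so at least one of $e_1P_{G-v}$ and $e_2P_{G-v}$ is not in $I$. Up to sign, these are the coefficients of $x_v^2$ and $x_v$ in
$P_G=\pm(x_v-x_a)(x_v-x_b)(x_v-x_w)P_{G-v}$. Hence $P_G\notin I$.
\end{proof}

Define the {\em potential} of a multigraph $G$ by
\[
\rho(G)=3|V(G)|-2|E(G)|+\nu(G),
\]
and call $G$ {\em sparse} if $\rho(G[S])\ge2$ for every nonempty $S\subseteq V(G)$. Induced subgraphs of a sparse multigraph are sparse. The next lemma gives a condition under which contraction also preserves sparseness.

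\begin{lemma}\label{contract}
Let $G$ be sparse and let $S\subseteq V(G)$ be nonempty. If $\rho(G[T])\ge\rho(G[S])-1$ whenever $S\subseteq T\subseteq V(G)$, then $G/S$ is sparse.
\end{lemma}
\begin{proof}
An induced subgraph of $G/S$ that avoids the merged vertex is an induced subgraph of $G$. Any other one has the form $G[T]/S$ with $S\subseteq T\subseteq V(G)$. It has $|T|-|S|+1$ vertices and $|E(G[T])|-|E(G[S])|$ edges.

Take $\nu(G[T])$ edge-disjoint cycles in $G[T]$. At most $\nu(G[S])$ of them lie in $G[S]$. Each of the others contains the edges of a cycle of $G[T]/S$: either it avoids $S$, or we follow it in both directions from a vertex outside $S$ until we first reach $S$. So $\nu(G[T]/S)\ge\nu(G[T])-\nu(G[S])$, and therefore $\rho(G[T]/S)\ge\rho(G[T])-\rho(G[S])+3\ge2$.
\end{proof}

We derive Theorem~\ref{main} from the following statement, which does not involve planarity.

\begin{thm}\label{sparse}
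Every sparse multigraph is good.
\end{thm}

\n{\bf Proof of Theorem~\ref{main}}.
The hypothesis passes to subgraphs. So by Theorems~\ref{cn} and~\ref{sparse}, it suffices to show that $\rho(G)\ge3$ for every graph $G$ satisfying it. Let $G$ have $n$ vertices and $m$ edges. We use induction on $n$. The bound is clear if $n\le2$ or $G$ is a cycle. If $n\ge3$ and $G$ is not $2$-connected, then $G$ is the union of two smaller graphs $G_1$ and $G_2$ with at most one common vertex, and $\rho(G)\ge\rho(G_1)+\rho(G_2)-3\ge3$.

Now let $G$ be $2$-connected and not a cycle, and embed it in the plane. Its faces are bounded by pairwise distinct cycles. Let $s$ faces have length at most $8$, and let $\ell$ faces have length at least $9$. The boundaries of the former are edge-disjoint, so $s\le\nu(G)$ and $3s\le m$. Summing the lengths of all faces gives $3s+9\ell\le2m$. Adding the last two inequalities and dividing by $3$, we get $2s+3\ell\le m$. By Euler's formula $n=m+2-s-\ell$, and so
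\[
\rho(G)\ge3n-2m+s=6+m-2s-3\ell\ge6.
\]
This completes the induction.\done

\medskip

Thus the graphs in Theorem~\ref{main} are good. In particular, their graph polynomials contain a monomial with all exponents at most $2$, which means that their Alon--Tarsi number is at most $3$.

\section{Proof of Theorem~\ref{sparse}}

Suppose that some sparse multigraph is not good, and let $G$ be one with the fewest vertices. A single vertex has graph polynomial $1$, so $|V(G)|\ge2$. By minimality, every proper induced subgraph of $G$ is good. We abbreviate $\rho(G[S])$ to $\rho(S)$.

\begin{lemma}\label{counter}
The multigraph $G$ has the following properties:
\begin{enumerate}[(a)]
\item every vertex has degree at least $3$;
\item $\rho(S)\ge4$ whenever $2\le|S|<|V(G)|$;
\item $G$ has no parallel edges;
\item any four vertices span at most four edges.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) This follows from Lemma~\ref{good}(b).

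(b) Suppose that $\rho(S)\le3$. Then $\rho(T)\ge2\ge\rho(S)-1$ for every $T\supseteq S$, so $G/S$ is sparse by Lemma~\ref{contract}. Both $G[S]$ and $G/S$ have fewer vertices than $G$, so they are good. By Lemma~\ref{good}(a), $G$ is good, a contradiction.

(c) Let $S$ consist of two vertices joined by exactly $k\ge2$ edges. Then $\rho(S)=6-2k+\lfloor k/2\rfloor$, so sparseness forces $k=2$ and $\rho(S)=3$. By (b), $S=V(G)$, contrary to (a).

(d) Otherwise, by (c), some set $S$ induces $K_4$ or $K_4$ minus an edge. Both graphs have $\nu=1$. The first has potential $1$, contrary to sparseness. The second has potential $3$, so $S=V(G)$ by (b), contrary to (a).
\end{proof}

\begin{lemma}\label{pair}
Let $v$ be a $3$-vertex with neighbors $a,b,w$. If $w$ is a $3$-vertex, then $ab\in E(G)$.
\end{lemma}
\begin{proof}
Suppose that $ab\notin E(G)$. Then $S=\{a,v,b\}$ induces a path, so $\rho(S)=5$. By Lemma~\ref{counter}(b), $\rho(T)\ge4$ whenever $S\subseteq T\subseteq V(G)\setminus\{w\}$. Lemma~\ref{contract}, applied to $G-w$, shows that $(G-w)/S$ is sparse. By minimality it is good.

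Let $H=(G-v)/\{a,b\}$. Then $H-w=(G-w)/S$, and $w$ has degree $2$ in $H$. So $H$ is good by Lemma~\ref{good}(b). Hence $G$ is good by Lemma~\ref{good}(c), a contradiction.
\end{proof}

\begin{cor}\label{cycle}
Every cycle of $G$ contains at least two $4^+$-vertices.
\end{cor}
\begin{proof}
Suppose that a cycle $K$ contains at most one $4^+$-vertex. By Lemma~\ref{counter}(a) and (c), $K$ has three consecutive vertices $a,v,w$ such that $v$ and $w$ are $3$-vertices, and either $K$ is a triangle or $a$ is also a $3$-vertex. Let $b$ be the third neighbor of $v$. By Lemma~\ref{pair}, $ab\in E(G)$. If $K$ is a triangle, then $aw\in E(G)$. If $a$ is a $3$-vertex, then $bw\in E(G)$ by Lemma~\ref{pair} with $a$ and $w$ exchanged. In both cases $\{a,b,v,w\}$ spans at least five edges, contrary to Lemma~\ref{counter}(d).
\end{proof}

\n{\bf Proof of Theorem~\ref{sparse}}.
Fix $\nu(G)$ edge-disjoint cycles of $G$. A $4^+$-vertex $v$ lies on at most $d(v)/2\le2(d(v)-3)$ of them. By Corollary~\ref{cycle} and Lemma~\ref{counter}(a),
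\[
2\nu(G)\le\sum_{v\in V(G)}2(d(v)-3)=4|E(G)|-6|V(G)|.
\]
This says that $\rho(G)\le0$, whereas $G$ is sparse.\done

\begin{thebibliography}{99}

\bibitem{A99} N. Alon, Combinatorial Nullstellensatz, {\em Combin. Probab. Comput.} 8 (1999) 7--29.

\bibitem{AT92} N. Alon, M. Tarsi, Colorings and orientations of graphs, {\em Combinatorica} 12 (1992) 125--134.

\bibitem{B96} O. V. Borodin, Structural properties of plane graphs without adjacent triangles and an application to 3-colorings, {\em J. Graph Theory} 21 (1996) 183--186.

\bibitem{DP18} Z. Dvo\v{r}\'{a}k, L. Postle, Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8, {\em J. Combin. Theory Ser. B} 129 (2018) 38--54.

\bibitem{ERT79} P. Erd\H{o}s, A. L. Rubin, H. Taylor, Choosability in graphs, {\em Congr. Numer.} 26 (1979) 125--157.

\bibitem{J26} A. Jafari, A nowhere-zero point for several linear mappings simultaneously, arXiv:2608.23647.

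\bibitem{KY14} A. Kostochka, M. Yancey, Ore's conjecture for $k=4$ and Gr\"{o}tzsch's theorem, {\em Combinatorica} 34 (2014) 323--329.

\bibitem{LP17} C.-H. Liu, L. Postle, On the minimum edge-density of 4-critical graphs of girth five, {\em J. Graph Theory} 86 (2017) 387--405.

\bibitem{LL19} R. Liu, X. Li, Every planar graph without adjacent cycles of length at most 8 is 3-choosable, {\em European J. Combin.} 82 (2019) 102995.

\bibitem{LRWW19} F. Lu, M. Rao, Q. Wang, T. Wang, Planar graphs without normally adjacent short cycles, arXiv:1908.04902.

\bibitem{V76} V. G. Vizing, Coloring the vertices of a graph in prescribed colors (in Russian), {\em Diskret. Analiz} 29 (1976) 3--10.

\end{thebibliography}

\end{document}
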